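# Long-time behavior of viscous Hamilton–Jacobi equations in the Wasserstein space: a necessary and sufficient condition for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smooth Hamiltonians $H(x,p)$ for which solutions $U$ of the Hamilton–Jacobi equation with idiosyncratic noise on $\mathcal P(\mathbb T^d)$ stabilize at large times. The function $U(t,m)-\lambda t$ converges for all regular couplings and initial data if and only if $H$ is convex in $p$ or concave in $p$. No strict convexity is needed, and $\partial_tU-\lambda=O(t^{-1/2})$ for $C^{1,1}$ couplings. For every other $H$ we construct a regular coupling that has a non-stationary time-periodic solution of any prescribed period, although each particle approximation converges. We give applications to mean field control with bounded controls and to zero-sum games.

## 1. Introduction

Let $\mathcal P$ be the space of probability measures on $\mathbb T^d$, with the $1$-Wasserstein distance $\mathbf d_1$. Given $H:\mathbb T^d\times\mathbb R^d\to\mathbb R$ and $F,G:\mathcal P\to\mathbb R$, we study the behavior as $t\to\infty$ of the solution of
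$$
\begin{cases}\displaystyle \partial_tU-\int_{\mathbb T^d}\operatorname{div}_xD_mU\,dm+\int_{\mathbb T^d}H(x,D_mU)\,dm=F(m)&\text{in }(0,\infty)\times\mathcal P,\\ U(0,\cdot)=G.\end{cases}\tag{HJ}
$$

### 1.1. Hamilton–Jacobi equations in the Wasserstein space

Equation (HJ) describes a large population of particles driven by independent Brownian motions. If $H$ is convex or concave in $p$, a single planner steers the population and $U$ is the value of a mean field control problem. Other Hamiltonians come from zero-sum games between two planners [8]. In all cases $U$ is the limit of the solutions of
$$
\partial_tV^N-\sum_{i=1}^N\Delta_{x^i}V^N+\frac1N\sum_{i=1}^NH(x^i,ND_{x^i}V^N)=F(m^N_{\mathbf x}),\qquad V^N(0,\mathbf x)=G(m^N_{\mathbf x}),\tag{1.1}
$$
where $m^N_{\mathbf x}=\frac1N\sum_i\delta_{x^i}$; see Daudin–Jackson–Seeger [10]. The question is whether there are $\lambda\in\mathbb R$ and $V:\mathcal P\to\mathbb R$ such that
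$$
\lim_{t\to\infty}\ \sup_{m\in\mathcal P}|U(t,m)-\lambda t-V(m)|=0.\tag{LTB}
$$

### 1.2. Long-time behavior in finite dimensions

For first-order equations on the torus, convergence holds for strictly convex Hamiltonians (Fathi [12], Davini–Siconolfi [11]) and under the non-convex condition of Barles–Souganidis [2]. Convexity alone is not enough, because a flat piece of $H$ can transport oscillations forever [2]. Cagnetti–Gomes–Mitake–Tran [5] treated degenerate diffusions with uniformly convex Hamiltonians.

For uniformly parabolic equations the shape of $H$ plays no role: a gradient bound and the strong maximum principle give convergence (Barles–Souganidis [3]). In particular, $V^N-\lambda^Nt$ converges for every fixed $N$ and a suitable constant $\lambda^N$.

### 1.3. The problem in infinite dimensions and our results

Bayraktar–Zitridis [4] proved (LTB) for first-order equations on $\mathcal P$ under an integral form of the Barles–Souganidis condition. This covers some non-convex Hamiltonians. They list stochastic dynamics among the extensions to be studied.

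With noise, the closest result is due to Cardaliaguet–Masoero [6]. They proved (LTB) for (HJ) when $C^{-1}I\le D^2_{pp}H\le CI$ and $F$ is of class $C^2$. Optimal trajectories may oscillate in that setting [18], as may solutions of mean field game systems [7], but the value function converges. We know of no earlier result on (LTB) for (HJ) with a general convex $H$, or with a non-convex $H$.

For smooth $H$ we give a complete answer, which differs from both finite-dimensional pictures.

- The noise removes the need for strictness. Every convex or concave $H$ gives (LTB) when $F$ is of class $C^1$.
- The noise does not remove the need for convexity. If $H$ has a direction of positive curvature at one point and of negative curvature at another, then (LTB) fails for some regular $F$.

Thus convergence for all couplings holds exactly for one-player problems. Even an arbitrarily small non-convex dent in $|p|^2$ allows permanent oscillations of the value.

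### 1.4. Organization of the paper

Section 2 states the results and outlines the proofs. Section 3 collects the facts that hold for every Hamiltonian, and Section 4 gives applications. Section 5 proves convergence, and Section 6 constructs the periodic solutions. Three technical estimates are proved in the Appendix.

### 1.5. Notation

We write $\langle u,m\rangle$ for the pairing of a function and a distribution. The symbol $D$ denotes derivatives in finite-dimensional variables. The symbol $\nabla$ denotes the linear derivative in the measure, which is a function of $x$ modulo constants. Thus $D_mU=D\nabla U$, and (HJ) reads
$$
\partial_tU+\mathcal H(m,\nabla U)=F(m),\qquad \mathcal H(m,u):=\langle-\Delta u+H(\cdot,Du),m\rangle .
$$

Let $E^r$ be the Sobolev space of zero-mean distributions with norm $\|\rho\|_r=\|(-\Delta)^{r/2}\rho\|_{L^2}$. Throughout, $s>d/2+2$ is an **arbitrary** integer, $E:=E^{-s}$ and $\|\cdot\|:=\|\cdot\|_{-s}$. We identify $\mathcal P$ with a compact subset of $E^{2-s}$ by subtracting Lebesgue measure. The class $\mathcal C^s$ consists of the restrictions to $\mathcal P$ of $C^s$ functions on $E$.

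## 2. Assumptions and main results

### 2.1. Assumptions

**(A1)** $|H(x,p)-H(x',p')|\le C_H(1+|p|+|p'|)(|x-x'|+|p-p'|)$ for some $C_H>0$.

**(A2)** $F$ and $G$ are $\mathbf d_1$-Lipschitz.

**(A3)** $F$ has a linear derivative $\nabla F(m)(x)$ that is continuous on $\mathcal P\times\mathbb T^d$.

Under (A3) we set
$$\varpi(r):=\sup\{\|\nabla F(m)-\nabla F(m')\|_\infty:\ \|m-m'\|_{TV}\le r\},$$
which tends to $0$ with $r$. Functions in $\mathcal C^s$ satisfy (A2) and (A3), with $\varpi(r)\le Cr$. No coercivity of $H$ and no convexity of $F$ is assumed.

### 2.2. Main results

**Theorem 2.1.** *Let $H\in C^\infty(\mathbb T^d\times\mathbb R^d)$ satisfy (A1). The following are equivalent.*

1. *$H(x,\cdot)$ is convex for every $x$, or $H(x,\cdot)$ is concave for every $x$.*
2. *(LTB) holds for all $F,G$ satisfying (A2) and (A3).*
3. *(LTB) holds for all $F,G\in\mathcal C^s$.*

Clearly (2) implies (3). The other two implications follow from the next two theorems. The first does not require $H$ to be smooth.

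**Theorem 2.2 (Convergence).** *Assume (A1)–(A3) and condition (1) of Theorem 2.1. Then (LTB) holds, and $V$ is a Lipschitz solution of the ergodic problem*
$$\lambda+\mathcal H(m,\nabla V)=F(m).\tag{2.1}$$
*Moreover, for every $m$, the function $U(\cdot,m)$ is locally Lipschitz on $(5,\infty)$, and a.e. on this interval*
$$|\partial_tU(t,m)-\lambda|\le C\big(t^{-1/2}+\varpi(Ct^{-1/2})\big),\tag{2.2}$$
*with $C$ independent of $t$ and $m$.*

**Theorem 2.3 (Periodic solutions).** *Let $H\in C^\infty$ satisfy (A1) but not condition (1) of Theorem 2.1, and let $T_*>0$. There are $F,G\in\mathcal C^s$, $m_\sharp\in\mathcal P$ and $\gamma,C>0$ with the following properties, where $t_j:=jT_*/2$.*

(a) *$U$ is bounded and $U(t_j,m_\sharp)=(-1)^j\gamma$ for all $j\ge0$. In particular, (LTB) fails.*

(b) *As $k\to\infty$, $U(\cdot+kT_*,\cdot)$ converges uniformly to a non-stationary $T_*$-periodic solution.*

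(c) *For all $N$, $j$ and $\mathbf x$,*
$$|V^N(t_j,\mathbf x)-(-1)^j\gamma|\le C\big(\mathbf d_1(m^N_{\mathbf x},m_\sharp)+t_j/N\big).$$

The coupling in Theorem 2.3 is built from $H$, $T_*$ and $s$. We make no claim about generic couplings, common noise, or general Hamiltonians $H(x,p,m)$.

### 2.3. Outline of the proof

For Theorem 2.2 we play an optimal feedback at a slightly different speed. Reparametrizing optimal paths is classical in weak KAM theory [11, 12], where it requires strict convexity. Here the feedback takes the same values as before. The uniform stability of the Fokker–Planck equation makes its cost differentiable in the speed, whatever the Lagrangian.

The proof of Theorem 2.3 has three steps.

*Step 1.* Near a suitable measure, (HJ) is a small perturbation of an equation whose Hamiltonian is an indefinite quadratic form. We find two observables that span a null plane of this form, and arrange that they rotate on an attracting circle. In the quadratic model, a function of their angle is transported exactly.

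*Step 2.* In the true equation the period of rotation depends on the momentum conjugate to the angle. We remove this dependence exactly by solving an ODE in a space of loops, a version of the action–angle construction. This defines $F$.

*Step 3.* An envelope of the resulting family solves (HJ) to first order on a torus in $(t,m)$. Adding and subtracting a Lyapunov function gives a periodic supersolution and a periodic subsolution that touch on this torus.

## 3. Viscosity solutions

### 3.1. Time-dependent problem

We use the viscosity solutions of [10]. We need only the following case of the main results of that paper, with no common noise and with time reversed.

**Theorem 3.1** ([10]). *Under (A1)–(A2), problem (HJ) has a unique viscosity solution $U\in C([0,\infty)\times\mathcal P)$. For every $T>0$,*
$$\lim_{N\to\infty}\ \sup_{t\le T,\ \mathbf x}|V^N(t,\mathbf x)-U(t,m^N_{\mathbf x})|=0.$$

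By parabolic regularity, $V^N$ is a classical solution for $t>0$.

**Proposition 3.2.** *Under (A1)–(A2) there is $C_0$, independent of $t$ and $N$, such that $|D_{x^i}V^N|\le C_0/N$. Hence $U(t,\cdot)$ is $C_0$-Lipschitz for all $t$.*

The proof is in the Appendix. Write $\mathcal S_tG:=U(t,\cdot)$. By Theorem 3.1 and comparison for (1.1), $(\mathcal S_t)$ is a semigroup on Lipschitz functions. It preserves order and commutes with the addition of constants, so it is non-expansive in the sup norm.

**Proposition 3.3.** *Assume (A1)–(A2). Let $\Psi\in C^2(\mathbb R\times E)$ be periodic in time. Suppose that $\partial_t\Psi+\mathcal H(m,\nabla\Psi)\ge F$ on $\mathbb R\times\mathcal P$ and $\Psi(0,\cdot)\ge G$. Then*
$$V^N(t,\mathbf x)\le\Psi(t,m^N_{\mathbf x})+Ct/N\qquad\text{and}\qquad U\le\Psi .$$
*The symmetric statement holds for subsolutions.*

*Proof.* The map $x\mapsto\delta_x$ is $C^2$ with values in $E$. So $\Psi^N(t,\mathbf x):=\Psi(t,m^N_{\mathbf x})$ satisfies
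$$ND_{x^i}\Psi^N=(D\nabla\Psi)(x^i),\qquad \Delta_{x^i}\Psi^N=N^{-1}(\Delta\nabla\Psi)(x^i)+O(N^{-2}).$$
Thus $\Psi^N+Ct/N$ is a supersolution of (1.1). Apply comparison and let $N\to\infty$. ∎

### 3.2. Ergodic problem

We say that a Lipschitz function $V$ solves (2.1) if $\mathcal S_tV=V+\lambda t$ for all $t\ge 0$. The next proposition is a standard argument for contraction semigroups; compare [9].

**Proposition 3.4.** *Assume (A1)–(A2). There is a unique $\lambda$ such that $u(t):=U(t,\cdot)-\lambda t$ is bounded. Moreover:*

(a) *$u$ is the sum of an almost periodic $C(\mathcal P)$-valued function and a function that tends to $0$.*

(b) *If $\|u(t+h)-u(t)\|_\infty\to0$ as $t\to\infty$ for every $h>0$, then (LTB) holds and $V$ solves (2.1).*

*Proof.* The function $t\mapsto\max\mathcal S_t0$ is subadditive and $t\mapsto\min\mathcal S_t0$ is superadditive. Their difference is bounded by Proposition 3.2. Fekete's lemma gives $\lambda$ with $\min\mathcal S_t0\le\lambda t\le\max\mathcal S_t0$. Hence $u$ is bounded, and its range is precompact in $C(\mathcal P)$.

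Non-expansiveness gives $\sup_{t\ge0}\|u(t+h)-u(t+h')\|_\infty=\|u(h)-u(h')\|_\infty$. So the forward translates of $u$ are precompact in the uniform norm. This is Fréchet's criterion for (a); see [19].

For (b), take $t_n\to\infty$ with $u(t_n)\to V$. Then $\mathcal S_hV-\lambda h=\lim_n u(t_n+h)=V$. Therefore $\|u(t)-V\|_\infty$ is non-increasing, and it tends to $0$. ∎

## 4. Applications

### 4.1. Mean field control problems

Let the particles follow $dX=b(X,a)\,dt+\sqrt2\,dB$, with $a$ in a compact set, and let the running cost be $\ell(X,a)+F(m)$. Assume that $b$ and $\ell$ are continuous, and Lipschitz in $x$ uniformly in $a$. The Hamiltonian
$$H(x,p)=\max_a\{-b(x,a)\cdot p-\ell(x,a)\}$$
is convex and satisfies (A1). By Theorem 2.2, the value with horizon $T$ equals $\lambda T+V(m)+o(1)$ whenever (A2) and (A3) hold. This includes finite action sets and bang-bang problems such as $H=|p|$. No Hamiltonian of this form is uniformly convex, so none is covered by [6].

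### 4.2. Zero-sum differential games

Let two planners choose $a\in A_1$ and $a'\in A_2$, where the sets $A_i\subset\mathbb R^d$ are compact. Let the drift be $a-a'$ and the running cost $\ell_1(a)-\ell_2(a')+F(m)$, with continuous $\ell_i$. Then
$$H=H_1-H_2,\qquad H_i(p)=\max_{a\in A_i}\{-a\cdot p-\ell_i(a)\},$$
and $V^N$ is the value of the $N$-particle game [13].

Suppose $H$ is smooth but neither convex nor concave. An example is $H(p)=2\sqrt{1+|p|^2}-\sqrt{1+4|p|^2}$. For the data of Theorem 2.3, the mean field value oscillates forever as the horizon grows. Each $V^N-\lambda^Nt$ converges, but by part (c) it does so only after a time at least of order $N$.

Coercivity and quasiconvexity do not help. Theorem 2.3 applies to $H(p)=|p|^2+3(1-e^{-|p|^2})$, whose sublevel sets are balls.

## 5. Proof of Theorem 2.2

The function $-U$ solves (HJ) with data $-H(x,-p)$, $-F$, $-G$, so we may assume that $H$ is convex. Subtracting $\lambda$ from $F$, we may also assume that $U$ is bounded.

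*Step 1. A control problem with bounded controls.* Let $M$ be a Lipschitz constant for all the maps $H(x,\cdot)$ on $\{|p|\le C_0+1\}$, and set
$$\ell(x,a):=\max_{|p|\le C_0}\{-a\cdot p-H(x,p)\}.$$
This function is Lipschitz, and convex in $a$. For $|p|\le C_0$ we have $H(x,p)=\max_{|a|\le M}\{-a\cdot p-\ell(x,a)\}$, with the maximum attained when $-a\in\partial_pH(x,p)$. By Proposition 3.2, $V^N$ is therefore the value of the $N$-particle problem with controlled drifts $|a^i|\le M$ and running cost $\frac1N\sum_i\ell(X^i,a^i)+F(m^N_{\mathbf X})$.

For such problems, with a compact convex action set and bounded continuous costs that are convex in the action, Lacker [16, Theorems 2.3, 2.11, 2.12] proves the following. The values with i.i.d. initial positions converge to the McKean–Vlasov value, and the latter is attained by a Borel feedback. Hence
$$
U(t,m_0)=\min_{|\alpha|\le M}\Big\{\int_0^tc_\sigma(m_\sigma)\,d\sigma+G(m_t)\Big\},\qquad c_\sigma(m):=\langle\ell(\cdot,\alpha_\sigma),m\rangle+F(m).
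$$
Here $\partial_\sigma m=\mathcal L_\sigma m:=\Delta m-\operatorname{div}(\alpha_\sigma m)$. We extend $\alpha$ by $0$ after time $t$ and put
$$[\rho]:=\sup_{\sigma\ge1}\big(\|\rho_\sigma\|_{L^2}+\|\rho\|_{L^2(\sigma,\sigma+1;H^1)}\big).$$

**Lemma 5.1.** *There is $C=C(M,d)$ such that $[m]\le C$. Moreover, if $r\in[\frac12,\frac32]$ and $\partial_\sigma\rho=r\mathcal L_\sigma\rho+\mathcal L_\sigma g$ for $\sigma>1$, with $\rho_1=0$, then $[\rho]\le C[g]$.*

The proof is in the Appendix.

*Step 2. Changing the speed.* Fix $m_0$, $t\ge5$ and an optimal $\alpha$. Set $T:=t-1$. For $|\varepsilon|\le\frac12$, use $\alpha$ on $[0,1]$, and use $\alpha_{1+(\sigma-1)/(1+\varepsilon)}$ on $[1,t+\varepsilon T]$. In the original time variable, the resulting law $m^\varepsilon$ solves
$$\partial_\sigma m^\varepsilon=(1+\varepsilon)\mathcal L_\sigma m^\varepsilon,\qquad m^\varepsilon_1=m_1 .$$
Consequently
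$$
U(t+\varepsilon T,m_0)-U(t,m_0)\le\int_1^t\big((1+\varepsilon)c_\sigma(m^\varepsilon_\sigma)-c_\sigma(m_\sigma)\big)d\sigma+G(m^\varepsilon_t)-G(m_t).
$$

Let $\rho$ solve $\partial_\sigma\rho=\mathcal L_\sigma\rho+\mathcal L_\sigma m$ with $\rho_1=0$, and set $e:=m^\varepsilon-m-\varepsilon\rho$. Then
$$
\partial_\sigma(m^\varepsilon-m)=(1+\varepsilon)\mathcal L_\sigma(m^\varepsilon-m)+\varepsilon\mathcal L_\sigma m,\qquad \partial_\sigma e=\mathcal L_\sigma e+\varepsilon\mathcal L_\sigma(m^\varepsilon-m).
$$
Lemma 5.1 gives $[m^\varepsilon-m]\le C|\varepsilon|$ and $[e]\le C\varepsilon^2$. Since $\ell$ is bounded, (A2) and (A3) yield
$$
U(t+\varepsilon T,m_0)-U(t,m_0)\le\varepsilon\,\Xi+C|\varepsilon|+CT|\varepsilon|\big(|\varepsilon|+\varpi(C|\varepsilon|)\big),\tag{5.1}
$$
where
$$\Xi:=\int_1^t\big(c_\sigma(m_\sigma)+\langle\ell(\cdot,\alpha_\sigma)+\nabla F(m_\sigma),\rho_\sigma\rangle\big)d\sigma$$
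does not depend on $\varepsilon$.

*Step 3. Conclusion.* The left side of (5.1) is bounded below by a constant. Choosing $\varepsilon=\pm T^{-1/2}$ gives
$$|\Xi|\le CT\big(T^{-1/2}+\varpi(CT^{-1/2})\big).$$
Inserting this bound in (5.1), we obtain, for $|h|\le T^{1/2}$,
$$
U(t+h,m_0)-U(t,m_0)\le C|h|\big(T^{-1/2}+\varpi(CT^{-1/2})\big).
$$
Exchanging $t$ and $t+h$ proves (2.2). Proposition 3.4(b) then gives (LTB). ∎

## 6. Counterexample for every other Hamiltonian

We now prove Theorem 2.3. Set $\omega:=2\pi/T_*$.

### 6.1. Rescaling

By assumption and continuity, there are four distinct points $x_j$, vectors $p_j$ and unit vectors $e_j$ such that
$$\varsigma_j\,D^2_{pp}H(x_j,p_j)e_j\cdot e_j>0,\qquad(\varsigma_1,\dots,\varsigma_4)=(1,1,-1,-1).$$
Choose $\bar u\in C^\infty(\mathbb T^d)$ with $D\bar u(x_j)=p_j$. Let $Lw:=\Delta w-D_pH(x,D\bar u)\cdot Dw$, and let $\bar m$ be the smooth positive probability density with $L^*\bar m=0$. Define
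$$
Bw:=-\operatorname{div}\big(\bar m\,D^2_{pp}H(x,D\bar u)Dw\big),\qquad H_\eta(x,p):=\int_0^1(1-r)D^2_{pp}H(x,D\bar u+r\eta p)\,p\cdot p\,dr,
$$
and
$$
\begin{aligned}\mathcal H_\eta(\rho,w)&:=-\langle Lw,\rho\rangle+\langle H_\eta(\cdot,Dw),\bar m+\eta\rho\rangle,\\ \mathcal X_\eta(\rho,w)&:=L^*\rho+\operatorname{div}\big((\bar m+\eta\rho)D_pH_\eta(\cdot,Dw)\big).\end{aligned}
$$
These expressions are smooth in $\eta$, and $\mathcal X_0(\rho,w)=L^*\rho-Bw$. Taylor's formula and $L^*\bar m=0$ give
$$
\mathcal H(\bar m+\eta\rho,\bar u+\eta w)=\mathcal H(\bar m+\eta\rho,\bar u)+\eta^2\mathcal H_\eta(\rho,w).\tag{6.1}
$$

The derivative of $\mathcal H_\eta$ in $w$ is $-\mathcal X_\eta$. Let $\mathcal P_\eta:=\{\rho:\bar m+\eta\rho\in\mathcal P\}$. For $\rho\in\mathcal P_\eta$, $0<\eta\le1$ and $Dw,Dw'$ in a bounded subset of $L^\infty$,
$$
|\mathcal H_\eta(\rho,w+w')-\mathcal H_\eta(\rho,w)+\langle w',\mathcal X_\eta(\rho,w)\rangle|\le C\|Dw'\|_\infty^2.\tag{6.2}
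$$
We write $\mathcal E[\Psi]:=\partial_t\Psi+\mathcal H_\eta(\rho,\nabla\Psi)$.

**Proposition 6.1.** *For small $\eta>0$ there are $\hat F\in C^s(E)$ and functions $\Psi^-\le\Psi^+$ in $C^s(\mathbb R\times E)$, $T_*$-periodic in time, such that*
$$\mathcal E[\Psi^-]\le\hat F\le\mathcal E[\Psi^+]\quad\text{on }\mathbb R\times\mathcal P_\eta.$$
*Moreover, there are $\rho_\sharp\in\mathcal P_\eta$ and $t_\sharp,c_\sharp\in\mathbb R$ such that*
$$\Psi^\pm(t_\sharp+t_j,\rho_\sharp)=c_\sharp+(-1)^j\eta\quad\text{for all }j.$$

*Proof of Theorem 2.3.* Translating time and subtracting a constant, we may assume $t_\sharp=0$ and $\langle\bar u,m_\sharp\rangle+\eta^2c_\sharp=0$, where $m_\sharp:=\bar m+\eta\rho_\sharp$. With $\rho=(m-\bar m)/\eta$, set
$$F(m):=\mathcal H(m,\bar u)+\eta^2\hat F(\rho),\qquad U^\pm(t,m):=\langle\bar u,m\rangle+\eta^2\Psi^\pm(t,\rho),\qquad G:=U^-(0,\cdot).$$
By (6.1), $U^-$ is a classical subsolution of (HJ) and $U^+$ is a classical supersolution. Proposition 3.3 gives $U^-\le U\le U^+$, together with (a) and (c) for $\gamma=\eta^3$.

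It also gives $\mathcal S_{T_*}G\ge G$. The sequence $\mathcal S_{kT_*}G$ is therefore non-decreasing, bounded and equi-Lipschitz. It converges uniformly to a fixed point of $\mathcal S_{T_*}$. Non-expansiveness and (a) yield (b). ∎

The rest of the section proves Proposition 6.1.

### 6.2. An exact finite-dimensional model

**Lemma 6.2.** *There are $\mu>0$, smooth maps $\phi,\tilde\phi:\mathbb T^d\to\mathbb R^2$, and a symmetric finite-rank operator $Q$ with smooth kernel such that, with $A:=L^*-BQ$:*

(a) *$\langle\phi_i,B\phi_j\rangle=\langle\tilde\phi_i,B\tilde\phi_j\rangle=0$ and $\langle\phi_i,B\tilde\phi_j\rangle=\delta_{ij}$;*

(b) *$\langle g,A\rho\rangle=-\mu\langle g,\rho\rangle$ for every component $g$ of $\phi$ or $\tilde\phi$;*

(c) *$\int\rho\,A\rho/\bar m\le-c\|\rho\|_1^2$ for all $\rho\in E^1$, for some $c>0$.*

*Proof.* Choose non-zero bump functions $\chi_j$ with small disjoint supports around the points $x_j$. We require $\varsigma_jD^2_{pp}H(x,D\bar u)e_j\cdot e_j>0$ on $\operatorname{supp}\chi_j$. For large $k$ put, in local coordinates,
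$$g_j:=c_{j,k}\,k^{-1}\chi_j\cos(ke_j\cdot x),\qquad\mu:=k^2,\qquad r_j:=(L+\mu)g_j.$$
Here $c_{j,k}>0$ is chosen so that $\langle g_j,Bg_j\rangle=\varsigma_j$. By the Riemann–Lebesgue lemma, $c_{j,k}$ has a finite positive limit as $k\to\infty$.

The function $r_j$ is a combination of $\cos(ke_j\cdot x)$ and $\sin(ke_j\cdot x)$, with amplitudes that are supported in $\operatorname{supp}\chi_j$ and bounded in $C^1$. Hence
$$\|g_j\|_{H^1}\le C,\quad\|g_j\|_{H^{-1}}\le Ck^{-2},\quad\|r_j\|_{H^1}\le Ck,\quad\|r_j\|_{H^{-1}}\le Ck^{-1}.$$
Define
$$
Q\rho:=\sum_{j=1}^4\Big(\varsigma_j\langle g_j,\rho\rangle r_j+\varsigma_j\langle r_j,\rho\rangle g_j-\langle r_j,Bg_j\rangle\langle g_j,\rho\rangle g_j\Big).
$$
Since the supports are disjoint, $QBg_j=r_j$. Thus $(L-QB)g_j=-\mu g_j$.

The bounds above give $\|Q\|_{H^1\to H^1}\le C/k$, and $B$ is bounded from $H^1$ to $H^{-1}$. Also, by Poincaré's inequality,
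$$\int\rho\,L^*\rho/\bar m=-\int\bar m\,|D(\rho/\bar m)|^2\le-c\|\rho\|_1^2\qquad(\rho\in E^1).$$
So (c) holds for large $k$, which we now fix. Finally, take $\phi_i:=(g_i+g_{i+2})/\sqrt2$ and $\tilde\phi_i:=(g_i-g_{i+2})/\sqrt2$ for $i=1,2$. ∎

Identify $\mathbb R^2$ with $\mathbb C$, keeping the dot for the real inner product. Set
$$z(\rho):=\langle\phi,\rho\rangle,\qquad y(\rho):=\langle\tilde\phi,\rho\rangle,\qquad\Theta(\rho):=\arg z(\rho).$$
For $w=Q\rho+q\cdot\phi+\tilde q\cdot\tilde\phi$, Lemma 6.2 gives
$$
\mathcal X_0=A\rho-B(q\cdot\phi+\tilde q\cdot\tilde\phi),\qquad z(\mathcal X_0)=-\mu z-\tilde q,\qquad y(\mathcal X_0)=-\mu y-q.\tag{6.3}
$$

Let $b_a(z):=i(\omega+a)z+(1-|z|^2)z$ and $b:=b_0$. Define
$$V_*:=\tfrac12\langle Q\rho,\rho\rangle-y\cdot(\mu z+b(z)),\qquad Z:=-y\cdot iz .$$
For real $P,a$ and $z(\rho)\ne0$, let
$$X(\rho,P,a,\eta):=\mathcal X_\eta(\rho,\nabla V_*+P\nabla\Theta+a\nabla Z).$$
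At $\eta=0$, (6.3) becomes
$$
z(X)=b_a(z),\qquad y(X)=Db_a(z)^{\mathsf T}y-P\,\frac{iz}{|z|^2},\qquad\langle\nabla\Theta,X\rangle=\omega+a.\tag{6.4}
$$
The point of this model is that the angular speed does not depend on $P$.

Take $\eta=a=0$ and $z=e^{i\theta}$. Along the flow of $X$, the rotating coordinate $Y:=e^{-i\theta}y$ satisfies
$$
\dot Y=\mathcal MY-iP,\qquad\mathcal MY:=-2i\omega Y-2\operatorname{Re}Y.\tag{6.5}
$$
The real-linear map $\mathcal M$ has trace $-2$ and determinant $4\omega^2$, so it is stable. For constant $P$, its equilibrium has $\operatorname{Re}Y=-P/(2\omega)$.

### 6.3. A family of cycles with the same period

Let $S^1:=\mathbb R/2\pi\mathbb Z$, and fix a large integer $n$. Let $\mathbb Y$ be the space of functions in $H^n(S^1\times\mathbb T^d)$ with zero mean in $x$, and let $\mathbb X:=\{\rho\in\mathbb Y:\partial_\theta\rho,\Delta\rho\in\mathbb Y\}$.

The operator $\omega\partial_\theta-A:\mathbb X\to\mathbb Y$ is an isomorphism. Indeed, it is a compact perturbation of the isomorphism $\omega\partial_\theta-\Delta$, and it is injective by Lemma 6.2(c).

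Let $\rho_*$ be the smooth periodic solution of
$$\omega\rho_*'=A\rho_*+B\big(((\mu+i\omega)e^{i\theta})\cdot\tilde\phi\big).$$
By (6.3), $z(\rho_*)=e^{i\theta}$ and $y(\rho_*)=0$. Hence $\omega\rho_*'=X(\rho_*,0,0,0)$.

**Lemma 6.3.** *There are $J_0,\eta_0>0$ and a smooth map*
$$(\eta,J)\mapsto(\rho_J,P_J,a_J)\in\mathbb X\times H^n(S^1)\times\mathbb R,\qquad|\eta|\le\eta_0,\ |J|\le J_0,$$
*with the following properties. Set*
$$V_J(\rho):=V_*(\rho)+\int_0^{\Theta(\rho)}P_J\,d\theta+a_JZ(\rho),\qquad X_J(\rho):=\mathcal X_\eta(\rho,\nabla V_J(\rho)).$$

(a) *$\Theta(\rho_J(\theta))=\theta$, and $X_J(\rho_J(\theta))$ is a positive multiple of $\partial_\theta\rho_J(\theta)$.*

(b) *$\int_{S^1}P_J=2\pi J$, and $\langle\nabla\partial_JV_J,X_J\rangle=\omega$ at every point $\rho_J(\theta)$.*

(c) *For $\eta=0$ we have $P_J=J$, $a_J=0$, $\rho_0=\rho_*$, and $y\cdot z=-J/(2\omega)$ on $\rho_J$.*

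The function $V_J$ is multivalued: it increases by $2\pi J$ when $\Theta$ increases by $2\pi$. Its gradient is single-valued.

*Proof. Step 1. One cycle for each profile $P$.* Given $(P,a,\eta)\in H^n(S^1)\times\mathbb R^2$ near $0$, we seek $(\rho,\tau)\in\mathbb X\times H^n(S^1)$ near $(\rho_*,1/\omega)$ such that
$$
\rho'-\tau\,X(\rho,P(\theta),a,\eta)=0,\qquad\operatorname{Im}\big(e^{-i\theta}z(\rho)\big)=0.\tag{6.6}
$$
The function $\nabla V_*+P\nabla\Theta+a\nabla Z$ lies in a fixed finite-dimensional space of smooth functions of $x$. Its coefficients are smooth in $P$, $a$ and finitely many linear functionals of $\rho$. Since $H^n$ is an algebra, the left sides of (6.6) define a smooth map into $\mathbb Y\times H^{n+1}(S^1)$.

We show that its linearization in $(\rho,\tau)$ at the base point is bijective. Let $(g,\nu)$ be the data and $(\hat\rho,\hat\tau)$ the unknown. Write $z(\hat\rho)=e^{i\theta}(\hat r+i\nu)$ and $y(\hat\rho)=e^{i\theta}\hat Y$. Applying $z$ and $y$ to the first linearized equation and using (6.4), we get
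$$
\hat r'+i\nu'=-\tfrac2\omega\hat r+i\omega\hat\tau+e^{-i\theta}z(g),\qquad\hat Y'=\tfrac1\omega\mathcal M\hat Y+e^{-i\theta}y(g).
$$
These equations determine $\hat r,\hat Y\in H^{n+1}(S^1)$ and $\hat\tau\in H^n(S^1)$ uniquely.

By (6.3), the full linearized equation now prescribes $(\omega\partial_\theta-A)\hat\rho$ as a known element of $\mathbb Y$. This determines $\hat\rho\in\mathbb X$. Its coordinates $z(\hat\rho),y(\hat\rho)$ agree with those just found, because the differences are periodic solutions of $\omega\xi'=-\mu\xi$.

The implicit function theorem therefore gives a smooth solution map $(P,a,\eta)\mapsto(\rho,\tau)$.

*Step 2. Fixing the period.* For $\eta=0$, (6.4) forces $z(\rho)=e^{i\theta}$ and $\tau=1/(\omega+a)$, whatever $P$ is. Hence the condition
$$\int_{S^1}\tau\,d\theta=2\pi/\omega$$
can be solved by a smooth function $a=\mathsf a(P,\eta)$, with $\mathsf a(P,0)=0$. From now on, $\rho$ and $\tau$ are evaluated at $(P,\mathsf a(P,\eta),\eta)$.

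*Step 3. The equation in $J$.* Consider
$$
\partial_JP+\big(\partial_P\mathsf a(P,\eta)[\partial_JP]\big)\,\frac{d}{d\theta}Z(\rho)=\omega\tau,\qquad P|_{J=0}=0.\tag{6.7}
$$
We have $Z(\rho)\in H^{n+1}(S^1)$, so no derivative is lost. The left side is a bounded linear operator on $H^n(S^1)$ applied to $\partial_JP$, and this operator is the identity when $\eta=0$. Thus (6.7) is a smooth ODE in $H^n(S^1)$, solvable for small $J$ and $\eta$. Its solution defines $P_J$, $a_J$ and $\rho_J$.

Property (a) is (6.6). Integrating (6.7) over $S^1$ gives $\int P_J=2\pi J$. The left side of (6.7) is the $\theta$-derivative of $(\partial_JV_J)(\rho_J(\theta))$, which equals $\tau\langle\nabla\partial_JV_J,X_J\rangle$. This proves (b). For $\eta=0$, (6.7) reads $\partial_JP=1$, and (c) follows from (6.5). ∎

### 6.4. The coupling and an approximate solution

Take $n$ so large that $P_J(\theta)$ and $\rho_J(\theta)\in E^0\cap C(\mathbb T^d)$ are of class $C^{s+5}$ in $(\eta,J,\theta)$. For small $\delta>0$, consider the tube
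$$\mathcal O:=\{\rho\in E:\ z(\rho)\ne0,\ \|\rho-\rho_*(\Theta(\rho))\|<\delta\},$$
on which $|z|\ge\frac12$. From now on $\eta>0$. Constants $c,C>0$ are independent of $\eta$, and also of $\delta$ until $\delta$ is fixed.

Set
$$R(J,\rho):=\mathcal H_\eta(\rho,\nabla V_J)+\omega J,\qquad R_*(\rho):=\mathcal H_\eta(\rho,\nabla V_*).$$
The function $\mathcal H_\eta$ is affine in $\rho$, and $\nabla V_J$ depends on finitely many linear functionals of $\rho$. So $R$ has bounded derivatives in $(\eta,J,\rho)$ up to order $s+2$ on bounded sets where $|z|\ge\frac12$. The function $R_*$ is smooth on all of $E$.

We have $\partial_JR=\omega-\langle\nabla\partial_JV_J,X_J\rangle$. This vanishes on the curve $\rho_J$ by Lemma 6.3(b). It vanishes identically when $\eta=0$, by (6.4). Therefore, on $\mathcal O$,
$$
|\partial_JR(J,\rho)|\le C\eta\,\|\rho-\rho_J(\Theta(\rho))\|,\qquad|R(J,\rho)-R_*(\rho)|\le C\eta.\tag{6.8}
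$$

Let $I:=-2\omega\,y\cdot z$. By Lemma 6.3(c), $\partial_J[I(\rho_J(\theta))]=1+O(\eta)$. For small $\delta$ and $\eta$, the equation $I(\rho_{\hat J}(\Theta(\rho)))=I(\rho)$ thus defines a function $\hat J\in C^s(\mathcal O)$. It satisfies $|\hat J(\rho)-J|\le C\|\rho-\rho_J(\Theta(\rho))\|$ for all $|J|\le J_0$.

Put $F_0(\rho):=R(\hat J(\rho),\rho)$. Integrating the first bound in (6.8) between $J$ and $\hat J(\rho)$ gives
$$
|R(J,\rho)-F_0(\rho)|\le C\eta\,\|\rho-\rho_J(\Theta(\rho))\|^2.\tag{6.9}
$$

Next we take an envelope of the functions $V_J+\omega Jt$. The function $\partial_JV_J-\Theta$ is single-valued and is $O(\eta)$, together with its derivatives. Hence the system
$$
\psi=\omega t+\partial_JV_J(\rho),\qquad J=-\eta\sin\psi\tag{6.10}
$$
has a unique solution $\psi(t,\rho)$, $J(t,\rho)$, of class $C^s$. From now on $J$ denotes this function. Define
$$W(t,\rho):=V_J(\rho)+\omega Jt+\eta\cos\psi-J\psi .$$
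If $\Theta$ increases by $2\pi$, or $t$ by $T_*$, then $\psi$ increases by $2\pi$ and $W$ does not change. So $W$ is single-valued and $T_*$-periodic.

By (6.10), the expression defining $W$ is stationary with respect to $\psi$. Therefore
$$
\nabla W=\nabla V_J,\qquad\partial_tW=\omega J,\qquad\mathcal E[W]=R(J,\rho).\tag{6.11}
$$
Moreover, $W-V_*=O(\eta)$ in $C^1(\mathbb R\times\mathcal O)$.

### 6.5. A Lyapunov function

Define
$$h(t,\rho):=\rho-\rho_{J(t,\rho)}(\Theta(\rho)),\qquad\mathcal D\Phi:=-\partial_t\Phi+\nabla\Phi\,[X_{J(t,\rho)}(\rho)] .$$
The second expression makes sense for $\rho\in\mathcal O\cap E^{2-s}$, and in particular on $\mathcal O\cap\mathcal P_\eta$.

**Lemma 6.4.** *There is a bounded symmetric bilinear form $\mathsf p$ on $E$ such that, for $g\in E$ and $h\in E^{2-s}$,*
$$\mathsf p(g,g)\ge\|g\|^2,\qquad|\mathsf p(g,h)|\le C\|g\|_{-s-1}\|h\|_{1-s},\qquad\mathsf p(Ah,h)\le-\tfrac12\|h\|_{1-s}^2 .$$

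The proof is in the Appendix. Since $\mathcal M$ is stable, there is also a positive definite quadratic form $\mathsf m$ on $\mathbb R^2$ with $D\mathsf m(Y)\cdot\mathcal MY=-|Y|^2$. Put
$$\Lambda(t,\rho):=K\big(|z(h)|^2+\mathsf m(e^{-i\Theta}y(h))\big)+\mathsf p(h,h),\qquad\Theta=\Theta(\rho).$$

**Lemma 6.5.** *If $K$ is large, and then $\delta$ and $\eta$ are small, we have $\mathcal D\Lambda\le-c\|h\|^2$ on $\mathbb R\times(\mathcal O\cap E^{2-s})$.*

*Proof.* Differentiating (6.10) gives
$$\mathcal D\psi=-\partial_JR+\partial_J^2V_J\,\mathcal DJ,\qquad\mathcal DJ=-\eta\cos\psi\,\mathcal D\psi.$$
By (6.8), $|\mathcal DJ|\le C\eta\|h\|$.

Let $\Omega_J:=\langle\nabla\Theta,X_J\rangle$. By (6.4), $\Omega_J=\omega+O(\eta)$ in $C^1$. Lemma 6.3(a) gives $X_J(\rho-h)=\Omega_J(\rho-h)\,\partial_\theta\rho_J$. Hence
$$
\mathcal Dh=X_J(\rho)-X_J(\rho-h)-\big(\Omega_J(\rho)-\Omega_J(\rho-h)\big)\partial_\theta\rho_J-\partial_J\rho_J\,\mathcal DJ .
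$$
The last two terms are $O(\eta\|h\|)$ in $E$.

The map $(\eta,J,\rho)\mapsto X_J(\rho)-A\rho$ takes values in $E^{-s-1}$ and has bounded first and second derivatives. Let $\mathcal K$ be its derivative in $\rho$ at $(0,0,\rho_*(\Theta))$. Since $|J|\le\eta$, we obtain
$$
\mathcal Dh=Ah+\mathcal Kh+e,\qquad\|e\|_{-s-1}\le C(\delta+\eta)\|h\| .
$$
By (6.3), $\|\mathcal Kh\|\le C(|z(h)|+|y(h)|)$. By (6.4) and $y(\rho_*)=0$,
$$z(Ah+\mathcal Kh)=Db(e^{i\Theta})\,z(h),\qquad y(Ah+\mathcal Kh)=Db(e^{i\Theta})^{\mathsf T}y(h).$$

The vector $z(h)$ is a real multiple of $e^{i\Theta}$, and $\mathcal D\Theta=\omega+O(\eta)$. Using (6.5) and Lemma 6.4, we find
$$
\begin{aligned}
\mathcal D|z(h)|^2&\le-4|z(h)|^2+C(\delta+\eta)\|h\|^2,\\
\mathcal D\,\mathsf m(e^{-i\Theta}y(h))&\le-|y(h)|^2+C(\delta+\eta)\|h\|^2,\\
\mathcal D\,\mathsf p(h,h)&\le-\|h\|_{1-s}^2+C\big(|z(h)|+|y(h)|+(\delta+\eta)\|h\|\big)\|h\|_{1-s}.
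\end{aligned}
$$
Young's inequality and $\|h\|\le\|h\|_{1-s}$ finish the proof. ∎

### 6.6. Proof of Proposition 6.1

Fix $K$ and $\delta$ as in Lemma 6.5, and set $l:=\delta^2/20$. Let $\Lambda_*$ be the function $\Lambda$ for $\eta=0$. It does not depend on $t$, and it satisfies
$$\|\rho-\rho_*(\Theta)\|^2\le\Lambda_*\le C\|\rho-\rho_*(\Theta)\|^2,\qquad\Lambda-\Lambda_*=O(\eta).$$
In particular, $\{\Lambda_*\le5l\}$ is a closed subset of $E$ contained in $\mathcal O$.

*Step 1. The coupling.* Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,l]$ and $\chi=0$ on $[2l,\infty)$. Set
$$\hat F:=R_*+\chi(\Lambda_*)(F_0-R_*)\ \text{ in }\mathcal O,\qquad\hat F:=R_*\ \text{ outside }\mathcal O.$$
Then $\hat F\in C^s(E)$. We claim that $|R(J,\rho)-\hat F|\le C\eta\|h\|^2$ on $\mathbb R\times\mathcal O$. Where $\Lambda_*\le l$, this is (6.9). Elsewhere $\|h\|\ge c$, and it follows from (6.8).

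*Step 2. Local barriers.* Since $\Lambda$ is quadratic in $h$, we have $\|D\nabla\Lambda\|_\infty\le C\|\nabla\Lambda\|_s\le C\|h\|$. For $\kappa\in(0,1)$, (6.2) and (6.11) give
$$\mathcal E[W\pm\kappa\Lambda]=R(J,\rho)\mp\kappa\,\mathcal D\Lambda+O(\kappa^2\|h\|^2).$$
By Lemma 6.5 and Step 1, on $\mathbb R\times(\mathcal O\cap\mathcal P_\eta)$,
$$
\pm\big(\mathcal E[W\pm\kappa\Lambda]-\hat F\big)\ge(c\kappa-C\kappa^2-C\eta)\|h\|^2.\tag{6.12}
$$

*Step 3. Global barriers.* Take a smooth $\zeta$ with $0\le\zeta'\le1$, $\zeta(r)=r$ for $r\le3l$, and $\zeta$ constant on $[4l,\infty)$. Define
$$
\Psi^\pm:=V_*\pm\kappa\,\zeta(r^\pm),\qquad r^\pm:=\Lambda\pm\frac{W-V_*}{\kappa},
$$
in $\mathcal O$, and $\Psi^\pm:=V_*\pm\kappa\zeta(4l)$ outside $\mathcal O$. We choose $\kappa$ small, and then $\eta\le\kappa^2$ so small that $r^\pm$ and $\Lambda$ are within $l/4$ of $\Lambda_*$. Then $\Psi^\pm$ are of class $C^s$ and $T_*$-periodic.

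Outside $\mathcal O$ we have $\mathcal E[\Psi^\pm]=R_*=\hat F$. Inside $\mathcal O$, let $\beta:=\zeta'(r^\pm)$. The first derivatives of $\Psi^\pm$ are the convex combination, with weights $1-\beta$ and $\beta$, of those of $V_*$ and of $W\pm\kappa\Lambda$.

If $\beta=1$, the required inequality follows from (6.12). If $\beta<1$, then $\Lambda_*>2l$, so $\hat F=R_*=\mathcal E[V_*]$ and $\|h\|\ge c$. Applying (6.2) twice with $w=\nabla V_*$, we get
$$
\mathcal E[\Psi^\pm]-\hat F=\beta\big(\mathcal E[W\pm\kappa\Lambda]-\hat F\big)+O\big(\beta(\kappa+\eta)^2\big).
$$
By (6.12), this has the required sign when $\kappa$ is small.

*Step 4. Ordering and contact.* We have $\Psi^+-\Psi^-=\kappa(\zeta(r^+)+\zeta(r^-))$ in $\mathcal O$. This equals $2\kappa\Lambda\ge0$ if $\Lambda\le2l$, and it is positive otherwise. So $\Psi^-\le\Psi^+$, and $\Psi^\pm=W$ wherever $h=0$.

Let $\rho_\sharp:=\rho_0(0)$ be the point with $\theta=0$ on the cycle $J=0$. For small $\eta$ it lies in $\mathcal O$, and $\bar m+\eta\rho_\sharp$ is a positive density. Choose the branch $\Theta(\rho_\sharp)=0$, and set
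$$t_\sharp:=-\omega^{-1}\,\partial_JV_J(\rho_\sharp)\big|_{J=0}.$$
At the point $(t_\sharp+t_j,\rho_\sharp)$, the solution of (6.10) is $\psi=j\pi$, $J=0$. Hence $h=0$ there, and
$$\Psi^\pm(t_\sharp+t_j,\rho_\sharp)=V_0(\rho_\sharp)+(-1)^j\eta .$$
This proves Proposition 6.1, and with it Theorems 2.3 and 2.1. ∎

## Appendix. Technical results

*Proof of Proposition 3.2.* We apply the method of Ishii–Lions [15] to one particle. Let $\varphi(r):=K(1-e^{-\beta r})$ with $\beta:=C_H\sqrt d$. For $x,x'\in\mathbb R^d$ and $\mathbf z\in(\mathbb T^d)^{N-1}$, consider
$$N\big(V^N(t,x,\mathbf z)-V^N(t,x',\mathbf z)\big)-\varphi(|x-x'|).$$
Suppose this function has a positive maximum over $t\in[0,T]$. By periodicity, $0<r:=|x-x'|\le\sqrt d/2$ at the maximum point. If $K$ is large in terms of $\operatorname{Lip}G$, then also $t>0$.

At that point the two gradients in $\mathbf z$ coincide, so the Hamiltonians of the other particles cancel. The difference of the Laplacians in $\mathbf z$ is non-positive. Both values of $ND_{x^1}V^N$ equal $\varphi'(r)e$, where $e=(x-x')/r$. Testing the Hessian in $(x,x')$ with $(e,-e)$, and with $(\xi,\xi)$ for $\xi\perp e$, bounds the difference of the values of $N\Delta_{x^1}V^N$ by $4\varphi''(r)$.

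Subtracting the two equations, we obtain
$$
0\le4\varphi''+C_H(1+2\varphi')r+r\operatorname{Lip}F\le-3\beta\varphi'(r)+\tfrac{\sqrt d}2(C_H+\operatorname{Lip}F).
$$
This is impossible if $K$ is large, independently of $N$ and $T$. By symmetry the result holds for every $i$, with $C_0=K\beta$. ∎

*Proof of Lemma 5.1.* By Aronson's two-sided bounds [1], the transition densities of $\partial_\sigma-r\mathcal L_\sigma$ over any unit time interval lie between $1/C$ and $C$. The upper bound and the energy estimate give $[m]\le C$. The lower bound makes the evolution over a unit interval a strict $L^1$-contraction on zero-mean functions. Together with the upper bound, this gives exponential decay in $L^2$ of zero-mean solutions, with constants depending only on $M$ and $d$.

The source $\mathcal L_\sigma g$ has zero mean, and its norm in $L^2(k,k+1;H^{-1})$ is at most $C[g]$. Split it over these unit intervals. By the energy estimate, each piece generates a solution of size at most $C[g]$, which afterwards decays exponentially. Summing gives $\sup_\sigma\|\rho_\sigma\|_{L^2}\le C[g]$. One more energy estimate gives the $H^1$ bound. ∎

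*Proof of Lemma 6.4.* The operator $A-\Delta$ is bounded from $E^r$ to $E^{r-1}$ for every $r$. Hence $A$ has compact resolvent and generates an analytic semigroup on each $E^r$, and
$$(Ah,h)_r\le-\tfrac12\|h\|_{r+1}^2+C\|h\|_r^2.$$
The eigenfunctions of $A$ are smooth, so Lemma 6.2(c) places its spectrum in $\{\operatorname{Re}<0\}$. The semigroup therefore decays exponentially on each $E^r$. The inequality above with $r=-s-1$ then gives
$$\int_0^\infty\|e^{tA}g\|^2dt\le C\|g\|_{-s-1}^2 .$$
Define
$$\mathsf p(g,h):=(g,h)_{-s}+K'\int_0^\infty(e^{tA}g,e^{tA}h)_{-s}\,dt .$$
The first two properties follow at once. Finally, $\mathsf p(Ah,h)=(Ah,h)_{-s}-\frac{K'}2\|h\|^2$, which gives the third property for large $K'$. ∎
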